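\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,tikz-cd}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fz}{\F_p\llbracket z\rrbracket}
\newcommand{\Prismhat}{\widehat{\boldsymbol{\Delta}}}

\title{A direct proof of exact even vanishing for $K_*(\Z/p^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krause and Senger showed that the nonzero even $K$-groups of $\Z/p^n$ are exactly the groups $K_{2(p-1)c}(\Z/p^n)$ with $0\le c\le p^{n-2}$. This note gives a short proof by linear algebra in the explicit syntomic complex of Antieau, Krause and Nikolaus.

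The proof uses neither the crystallinity theorem nor the surjectivity theorem of Hahn, Levy and Senger, and it reproves the latter along the way.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Antieau, Krause and Nikolaus proved that $K_{2i}(\Z/p^n)$ vanishes once $i\ge(\frac{p}{p-1})^2(p^n-1)$ \cite[Theorem 1.4]{AKN}. Krause and Senger then found the exact range:

\begin{thm}[{\cite[Theorem 1.2]{KS}}]\label{thm:main}
Let $p$ be a prime, $n\ge1$ and $i\ge0$. The group $K_{2i}(\Z/p^n)$ is nonzero precisely when $p-1$ divides $i$ and $i\le(p-1)p^{n-2}$.
\end{thm}

Besides the explicit complex of \cite{AKN}, their proof uses two theorems of Hahn, Levy and Senger \cite{HLS}. One is the crystallinity of syntomic cohomology modulo $(p,v_1^{p^{n-2}})$, proved through the stacky approach to prismatic cohomology. The other, which depends on it, says that $\Z_p\to\Z/p^n$ is surjective on mod $p$ syntomic $H^2$. Krause and Senger also compute all of $H^*(\F_p(*)(\Z_p))$ and analyze products of classes of degree one in a bicosimplicial model. Here we deduce Theorem~\ref{thm:main} from the complex of \cite{AKN} alone, without any of these four steps.

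We begin with the same standard reduction as \cite{KS}. The case $i=0$ is clear and the case $n=1$ is due to Quillen \cite{Q}, so let $i\ge1$, and assume from now on that $n\ge2$. The group $K_{2i}(\Z/p^n)$ is finite, and away from $p$ it agrees with $K_{2i}(\F_p)=0$ \cite[\S2.1]{AKN}. Trace methods \cite{DGM} and the motivic filtration \cite{BMS} identify it with $H^2(\Z_p(i+1)(\Z/p^n))$ \cite[Corollary 2.16]{AKN}. As there is no $H^3$, the finite $p$-group $K_{2i}(\Z/p^n)$ satisfies
\[
K_{2i}(\Z/p^n)/p\cong H^2(\F_p(i+1)(\Z/p^n)).
\]
The class $v_1$ has weight $p-1$, so the theorem is a consequence of the following statement.

\begin{prop}\label{prop:main}
The $\F_p[v_1]$-module $\bigoplus_{i\ge0}H^2(\F_p(i+1)(\Z/p^n))$ is generated by a single class $\omega$ of weight $p$, which comes from $\Z_p$. For $c\ge1$, the class $v_1^{c-1}\omega$ is nonzero precisely when $c\le p^{n-2}$.
\end{prop}

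The complex of \cite{AKN} presents $H^2$ by generators and relations. Comparing leading terms gives the first assertion (Proposition~\ref{prop:gen}). For the second, we split the relations in two. Those of low filtration come from $\Z_p$ after multiplication by a fixed power of $v_1$, so we never have to compute them. Among the others, only certain monomials matter. Reading off their degrees gives both the nonvanishing (Proposition~\ref{prop:nonvanishing}) and the vanishing (Proposition~\ref{prop:vanishing}).

The first assertion by itself recovers the surjectivity theorem.

\begin{cor}[\cite{HLS}]
For $i\ge1$, the group $K_{2i}(\Z/p^n)$ is cyclic, and $H^2(\F_p(i+1)(\Z_p))$ surjects onto $H^2(\F_p(i+1)(\Z/p^n))$.
\end{cor}

\begin{rmk}
Several ideas below come from earlier work. Filtration arguments in this complex go back to the even vanishing theorem of \cite{AKN}, and the identities in Lemma~\ref{lem:clear} are of the kind behind the nilpotence of $v_1$ in \cite[\S6]{AKN}. Parts (1) and (2) of Lemma~\ref{lem:formulas} for $\Z_p$, part (3), and the strategy of working modulo $v_1$ appear in \cite{KS}. The exponents $(n-j)p^j$ of Lemma~\ref{lem:rho} occur in the vanishing argument of \cite{KS}, and the map constructed in that lemma takes over the role of the splitting supplied by \cite{HLS}. No result of \cite{KS} or \cite{HLS} is assumed.
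\end{rmk}

\section{Computations in syntomic cohomology}

\subsection{Recollections from \cite{AKN}}

Let $A=\Z_p\llbracket z\rrbracket$, with $\varphi(z)=z^p$ and $E=z+p$. Let $R$ be $\Z_p$ or $\Z/p^n$, made an $A$-algebra by $z\mapsto-p$. Write $D=\Prismhat^{(1)}_{R/A}$ for its Frobenius-twisted, Nygaard-completed prismatic cohomology. This is an $A$-algebra with a Frobenius $\varphi$ and two multiplicative filtrations. The Nygaard filtration has $E\in\rN^{\ge1}D$, and $\varphi_i=\varphi/\varphi(E)^i$ is defined on $\rN^{\ge i}D$. The second filtration $\rF^mD$ has $z\in\rF^1$ and $\varphi(\rF^m)\subseteq\rF^{pm}$. We put $x_+=\max(x,0)$, and write $k=\sum k_jp^j$ for the base $p$ expansion of $k\ge 0$.

\begin{thm}[{\cite[\S\S3--4]{AKN}}]\label{thm:AKN}
Let $i\ge0$.
\begin{enumerate}
\item For $R=\Z_p$, the ring $D$ is $A$ with its $E$-adic and $z$-adic filtrations. For $R=\Z/p^n$, there are elements $f_j\in D$ with
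\[
f_0=z^n,\qquad \varphi(f_j)=\varphi(E)^{p^j}f_{j+1}.
\]
Put $\gamma_k=\prod_jf_j^{k_j}$. Then $\rN^{\ge i}D$ is the product of the free $\Z_p$-modules of rank one on
\[
z^aE^{(i-k)_+}\gamma_k\qquad(0\le a<n,\ k\ge0),
\]
and its intersection with $\rF^m$ is the product of those with $a+nk\ge m$.

\item After trivializing the Breuil--Kisin twist, $\Z_p(i+1)(R)$ is the total complex of a commutative square of $\Z_p$-modules, natural for $\Z_p\to\Z/p^n$:
\[
\begin{tikzcd}[column sep=large]
\rN^{\ge i+1}D\rar{\nabla}\dar[swap]{\can-\varphi_{i+1}}&\rN^{\ge i}D\dar{\can-\varphi^\nabla}\\
D\rar{\nabla}&D.
\end{tikzcd}
\]
Here $\can$ is the inclusion, and the upper $\nabla$ is the restriction of the lower one. Both $\nabla$ and $\varphi^\nabla$ depend on $i$.

\item We have $\nabla(\rF^{m+1})\subseteq\rF^m$ and $\varphi^\nabla(\rF^m)\subseteq\rF^{pm+p-1}$. For $m\ge1$, we have $\nabla(z^m)\equiv u_m\,mz^{m-1}$ modulo $\rF^m$, with $u_m\in1+p\Z_p$.

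\item The rows receive quasi-isomorphisms from the cochain complexes of the $p$-torsion-free cosimplicial modules $\rN^{\ge i+1}D^\bullet\{i+1\}\subseteq D^\bullet\{i+1\}$, where $D^\bullet=\Prismhat^{(1)}_{R/\Z_p\llbracket z_0,\dots,z_\bullet\rrbracket}$. These are the identity in degree $0$. In degree $1$ they are given by a map $\theta$ that is linear over $\bigoplus_jD\{j\}$, acting through one coface. On $1$-cocycles, $\theta$ carries the Frobenius to $\varphi^\nabla$.
\end{enumerate}
\end{thm}

For (1), see \cite[Lemma 3.26, Proposition 3.34]{AKN}. We have rescaled the $f_j$ by units of $A$, which is a triangular change of basis. The square is constructed in \cite[\S4]{AKN}, and the formula in (3) is given by \cite[Lemma 4.61]{AKN} and its proof.

The element $\varphi(E)$ is a nonzerodivisor, since it acts by $p$ on $\gr_\rF D$. Starting from $f_0^p=\varphi(f_0)=\varphi(E)f_1$, repeatedly applying $\varphi$ and cancelling powers of $\varphi(E)$ gives
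\begin{equation}\label{eq:f}
f_j^p=\varphi^{j+1}(E)\,f_{j+1}.
\end{equation}

We now reduce modulo $p$. Put $P=D/p$ and $N^i=(\rN^{\ge i}D)/p$, with the induced filtrations $\rF$. In the graded $\Fz$-algebra $N=\bigoplus_iN^i$, let $\mu\in N^1$ be the class of $E$ and let $g_k\in N^k$ be the class of $\gamma_k$. The inclusions and the $\varphi_i$ induce ring maps $\can,\varphi\colon N\to P$, with
\[
\can(z^a\mu^bg_k)=z^{a+b}\gamma_k,\qquad \varphi(z^a\mu^bg_k)=z^{pa}\gamma_{pk}.
\]
The groups we want to compute are
\[
H_i:=H^2(\F_p(i+1)(R))=P/B_i,\qquad B_i:=\nabla P+(\can-\varphi^\nabla)N^i.
\]

\begin{lem}\label{lem:formulas}
\leavevmode
\begin{enumerate}
\item For $x\in\rF^mP$, we have $\nabla(zx)\equiv(m+1)x$ modulo $\rF^{m+1}$.
\item For $y\in\rF^mN^i$, we have $\varphi^\nabla(y)\equiv z^{p-1}\varphi(y)$ modulo $\rF^{pm+p}$.
\item Multiplication by $v_1=z\mu^{p-1}$ on the upper row and by $z^p$ on the lower row maps the mod $p$ square for $i$ to that for $i+p-1$. In particular, $z^pB_i\subseteq B_{i+p-1}$.
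\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2) we work on associated graded modules before reducing modulo $p$. These are torsion-free, and by \eqref{eq:f} their parts of degree $m$ are rationally spanned by $z^m$. So (1) follows from Theorem~\ref{thm:AKN}(3). On the associated graded, $\varphi_i(z^m)=p^{-i}z^{pm}$. Evaluating $\varphi^\nabla\nabla=\nabla\varphi_{i+1}$ on $z^{m+1}$ therefore gives
\[
\varphi^\nabla(z^m)=\frac{u_{pm+p}}{u_{m+1}}\,z^{p-1}\varphi_i(z^m),
\]
which proves (2).

For (3), first take $R=\Z_p$ and $i=p-2$. Since $\can(v_1)=\varphi(v_1)=z^p$, the element $\nabla v_1\in N^{p-2}$ is killed by $\can-\varphi^\nabla$. That map is injective, as it sends $z^m\mu^{p-2}$ to $z^{m+p-2}$ plus higher terms. Hence $\nabla v_1=0$.

By the five lemma, the quasi-isomorphisms of Theorem~\ref{thm:AKN}(4) are bijective on $1$-cocycles, both integrally and modulo $p$. So the mod $p$ square is identified with the square of $0$-cochains and $1$-cocycles of the mod $p$ cosimplicial modules, and $\nabla v_1=0$ says that the two cofaces agree on $v_1$. For either $R$, multiplication by $v_1$ and by $z^p$ are thus cosimplicial maps. They are intertwined by $\can$ and by $\varphi$, and they commute with $\theta$ by linearity.
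\end{proof}

\subsection{A generator for $H^2$}

Since $\gamma_{pk+r}=z^{nr}\gamma_{pk}$ for $0\le r<p$, the ring $P$ has the topological basis
\[
e_m=z^a\gamma_{pk},\qquad m=a+npk,\quad 0\le a<np,
\]
and $e_m$ spans $\gr^m_\rF P$. This subsection also applies to $R=\Z_p$, taking $k=0$ and $a=m$.

\begin{lem}\label{lem:leading}
Modulo $\rF^{m+1}$, the element $e_m=z^a\gamma_{pk}$ is congruent to
\begin{enumerate}
\item $(a+1)^{-1}\nabla(z^{a+1}\gamma_{pk})$, if $a<p-1$;
\item an element of $z^pP-(\can-\varphi^\nabla)(\mu^{i-k}g_k)$, if $a=p-1$ and $i\ge k+p$;
\item an element of $B_i$, if $a\ge p-1$ and $i<pk+p$, except possibly when $m=i=p-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Lemma~\ref{lem:formulas}(1). For (2), we have $\can(\mu^{i-k}g_k)=z^{i-k}\gamma_k\in z^pP$, while $\varphi^\nabla(\mu^{i-k}g_k)\equiv e_m$ by Lemma~\ref{lem:formulas}(2).

For (3), put $b=(i-pk)_+\le p-1$, and let $y\in\rF^{m-b}N^i$ be the class of $z^{a-b}E^b\gamma_{pk}$. Then $\can(y)=e_m$, and $\varphi^\nabla(y)$ has filtration at least
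\[
p(m-b)+p-1=m+(p-1)(m-b)+(p-1-b).
\]
This exceeds $m$ unless $m=b=p-1$, in which case $k=0$ and $i=p-1$.
\end{proof}

The subspaces $B_i$ and $B_i+z^pP$ are closed, being continuous images of compact groups. We may therefore apply the lemma by successive approximation: a closed subspace containing each $e_m$ with $m\ge m_0$, up to an error in $\rF^{m+1}$, contains $\rF^{m_0}P$.

\begin{prop}\label{prop:gen}
The group $H_i$ vanishes unless $i=(p-1)c$ with $c\ge1$. In that case it is spanned by $z^{pc-1}$, and $z^{pc}P\subseteq B_i$.
\end{prop}

\begin{proof}
For $i\le p-1$, parts (1) and (3) of Lemma~\ref{lem:leading} cover every $e_m$, except when $m=i=p-1$. So $H_i=0$ for $0\le i<p-1$, and $H_{p-1}$ is spanned by $z^{p-1}$.

For $i\ge p$, the lemma covers every $e_m$ with $a\le p-1$, because $i<k+p$ implies $i<pk+p$. The other $e_m$ lie in $z^pP$. Hence $P=B_i+z^pP$, so $z^p\colon H_{i-p+1}\to H_i$ is surjective, and the claims about $H_i$ follow by induction. Finally, $z^{pc}P=z^{pc}B_0\subseteq B_{(p-1)c}$.
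\end{proof}

This proves the first assertion of Proposition~\ref{prop:main}, with $\omega$ the class of $z^{p-1}$ in $H_{p-1}$.

\subsection{The case $R=\Z_p$}

Here $P=\Fz$. The one fact we need is well known (see \cite[Theorem 1.5]{LW}), and follows from a dimension count.

\begin{lem}\label{lem:Zp}
For $R=\Z_p$ and $i=(p-1)c$ with $c\ge1$, the group $H_i$ is nonzero.
\end{lem}

\begin{proof}
For $0\le j\le c$, the element $(\can-\varphi)(z^j\mu^{i+1})=z^{j+i+1}-z^{pj}$ has leading term $-z^{pj}$. So $P/z^{pc+1}$ is spanned by the image of $\can-\varphi$ and the $(p-1)c$ monomials $z^m$ with $m<pc$ and $p\nmid m$. Since the square commutes, the image of $B_i$ in $P/z^{pc}$ is spanned by the corresponding $\nabla(z^m)$ and the elements $(\can-\varphi^\nabla)(z^j\mu^i)$ for $j\ge0$. By Lemma~\ref{lem:formulas}(2), the latter vanish modulo $z^{pc}$ when $j\ge c-1$. This image therefore has dimension at most $(p-1)c+(c-1)<pc$.
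\end{proof}

By this lemma and Proposition~\ref{prop:gen}, there is a unique linear form $r_c\colon\Fz\to\F_p$ that kills $B_{(p-1)c}$ and sends $z^{pc-1}$ to $1$. It kills $z^{pc}\Fz$, and uniqueness gives $r_{c+1}(z^px)=r_c(x)$.

\subsection{The case $R=\Z/p^n$}

Put
\[
s=p^{n-2},\qquad h=\frac{s-1}{p-1},\qquad M=nps.
\]
Our first task is to extend the forms $r_c$ to $P$.

\begin{lem}\label{lem:rho}
There is an $\Fz$-algebra map $\rho\colon P\to\F_p[z]/z^{2ps}$ that kills $\rF^M$ and sends $f_j$ to $z^{(n-j)p^j}$ for $0\le j\le n-2$.
\end{lem}

\begin{proof}
By \eqref{eq:f}, and because $f_{n-1}\in\rF^M$, the following relations hold in $P/\rF^M$:
\[
z^n=f_0,\qquad f_j^p=z^{p^{j+1}}f_{j+1}\quad(0\le j<n-2),\qquad f_{n-2}^p=0.
\]
They present $P/\rF^M$ as a quotient of the power series ring over $\F_p$ on $z,f_0,\dots,f_{n-2}$. Indeed, give $z$ weight $1$ and $f_j$ weight $np^j$. The relations replace $z^n$ by $f_0$, and each $f_j^p$ by zero or a monomial of higher weight. So the quotient is spanned by the $z^a\gamma_k$ with $a<n$ and $k<ps$, and these form a basis of $P/\rF^M$. The proposed images of the $f_j$ satisfy all the relations.
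\end{proof}

For $1\le c\le2s$, define $\ell_c=r_c\circ\rho\colon P\to\F_p$. This form kills $\rF^M$ and pulls back to $r_c$ on $\Fz$. For $c<2s$ we have $\ell_{c+1}(z^px)=\ell_c(x)$.

\begin{lem}\label{lem:clear}
For $k<s$, we have $z^hg_k\in\Fz\cdot\mu^k$ in $N^k$, and $z^{ph}\gamma_{pk}\in\Fz\cdot1$ in $P$.
\end{lem}

\begin{proof}
For $j\le n-2$, put $x_j=g_{p^j}-z^{(n-1-j)p^j}\mu^{p^j}$. Since $zf_0-z^nE=-pf_0$ and $f_0\in\rN^{\ge1}D$, we have $zx_0=0$. By \eqref{eq:f}, we have $x_j^p=z^{p^{j+1}}x_{j+1}$ for $j<n-2$. Inductively, $z^{1+p+\dots+p^j}$ kills $x_j$, so $z^h$ kills $x_j$ for all $j\le n-3$. For $k<s$, the element $g_k$ is a product of elements $g_{p^j}$ with $j\le n-3$, and the first claim follows. Applying $\varphi$ gives the second.
\end{proof}

Let $P_{\mathrm{low}}\subseteq P$ and $N^i_{\mathrm{low}}\subseteq N^i$ be the $\Fz$-submodules generated by the classes of $\gamma_{pk}$ and of $E^{(i-k)_+}\gamma_k$, respectively, for $k<s$. The \emph{low relations} are
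\[
L_i=\nabla P_{\mathrm{low}}+(\can-\varphi^\nabla)N^i_{\mathrm{low}}\subseteq B_i.
\]

\begin{cor}\label{cor:low}
If $1\le c\le s+1$ and $i=(p-1)c$, then $\ell_c(L_i)=0$.
\end{cor}

\begin{proof}
Each generator of $N^i_{\mathrm{low}}$ is either $\mu^{i-k}g_k$ or, if $k>i$, the image of $g_k$ under the map $N^k\to N^i$ induced by inclusion. So Lemma~\ref{lem:clear} shows that $v_1^hN^i_{\mathrm{low}}$ and $z^{ph}P_{\mathrm{low}}$ come from the square for $\Z_p$. By Lemma~\ref{lem:formulas}(3) and naturality, $z^{ph}L_i$ comes from the subspace $B_{(p-1)(c+h)}$ for $\Z_p$, which is killed by $r_{c+h}$. Since $h\le s-1$, we have $c+h\le2s$. Thus $\ell_{c+h}$ is defined, and $\ell_c(L_i)=\ell_{c+h}(z^{ph}L_i)=0$.
\end{proof}

\begin{prop}\label{prop:nonvanishing}
If $1\le c\le s$ and $i=(p-1)c$, then $\ell_c$ induces an isomorphism $H_i\cong\F_p$.
\end{prop}

\begin{proof}
Since $z^{pc-1}$ spans $H_i$ and $\ell_c(z^{pc-1})=1$, we only need $\ell_c(B_i)=0$. We have $P=P_{\mathrm{low}}+\rF^MP$ and $N^i=N^i_{\mathrm{low}}+\rF^{ns}N^i$. Also, $\nabla$ maps $\rF^MP$ into $\rF^{M-1}P$, and $\varphi^\nabla$ maps $\rF^{ns}N^i$ into $\rF^MP$. Hence
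\[
B_i\subseteq L_i+\rF^MP+\F_p\,e_{M-1}+\sum_{s\le k<ps}z^{(i-k)_+}\gamma_kP.
\]
The form $\ell_c$ kills the first two summands. We check that $\rho$ sends the others to multiples of $z^{pc}$.

The element $e_{M-1}=z^{n-1}\gamma_{ps-1}$ is divisible by $f_{n-2}^{p-1}$, whose image is $z^{2(p-1)s}$, and $2(p-1)s\ge ps\ge pc$. For $s\le k<ps$, the image of $z^{(i-k)_+}\gamma_k$ is $z^d$, where
\[
d=(i-k)_++k+\sum_{j\le n-2}k_j(n-1-j)p^j\ \ge\ i+s\ \ge\ pc.
\]
The first inequality holds because $k_{n-2}\ge1$, and the second because $c\le s$.
\end{proof}

For $c=s+1$ and $k=s$, the exponent $d$ is exactly $pc-1$. This one relation is what kills the group.

\begin{prop}\label{prop:vanishing}
If $c>s$, then $H_{(p-1)c}=0$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:gen}, it suffices to show that $z^p\colon H_{(p-1)s}\to H_i$ is zero for $i=(p-1)(s+1)$. Note that
\[
(s-1)+p\le i<ps+p.
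\]
The right inequality lets us apply parts (1) and (3) of Lemma~\ref{lem:leading} whenever $k\ge s$. The left one lets us apply parts (1) and (2) whenever $k<s$, and these use only low relations. We obtain
\begin{equation}\label{eq:split}
\rF^MP\subseteq B_i\qquad\text{and}\qquad P=z^pP+L_i+\rF^MP.
\end{equation}

Let $x=\can(\mu^{i-s}g_s)=z^{i-s}f_{n-2}$. Since $\varphi^\nabla(\mu^{i-s}g_s)\in\rF^MP\subseteq B_i$, we have $x\in B_i$. On the other hand, $\rho(x)=z^{i+s}=z^{p(s+1)-1}$, so $\ell_{s+1}(x)=1$.

Using \eqref{eq:split}, write $x=z^py+b$ with $b\in L_i+\rF^MP\subseteq B_i$. Corollary~\ref{cor:low} gives $\ell_{s+1}(b)=0$, so $\ell_s(y)=\ell_{s+1}(z^py)=1$. By Proposition~\ref{prop:nonvanishing}, $y$ generates $H_{(p-1)s}$. But $z^py=x-b$ lies in $B_i$.
\end{proof}

Since $v_1^{c-1}\omega$ is the class of $z^{pc-1}$, Propositions~\ref{prop:gen}, \ref{prop:nonvanishing} and~\ref{prop:vanishing} establish Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.

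\begin{thebibliography}{DGM}

\bibitem[AKN]{AKN}
B.~Antieau, A.~Krause and T.~Nikolaus, \emph{On the $K$-theory of $\Z/p^n$}, arXiv:2405.04329.

\bibitem[BMS]{BMS}
B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.

\bibitem[DGM]{DGM}
B.~I.~Dundas, T.~G.~Goodwillie and R.~McCarthy, \emph{The local structure of algebraic $K$-theory}, Algebra and Applications 18, Springer, 2013.

\bibitem[HLS]{HLS}
J.~Hahn, I.~Levy and A.~Senger, \emph{Crystallinity for syntomic cohomology, \'etale cohomology, and algebraic $K$-theory}, arXiv:2409.20543.

\bibitem[KS]{KS}
A.~Krause and A.~Senger, \emph{Exact bounds for even vanishing of $K_*(\Z/p^n)$}, arXiv:2409.20523.

\bibitem[LW]{LW}
R.~Liu and G.~Wang, \emph{Topological cyclic homology of local fields}, Invent. Math. \textbf{230} (2022), 851--932.

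\bibitem[Q]{Q}
D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. (2) \textbf{96} (1972), 552--586.

\end{thebibliography}

\end{document}
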